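\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}
\usepackage[width=5.6in,height=8.5in,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}

\title{The Apollonian kingdom seen from infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Apollonian circle packings, Ford circles, topograph, Gaussian integers}
\subjclass[2020]{Primary: 52C26, Secondary: 11B57, 11E39}

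\begin{document}

\begin{abstract}
Stange assembled the bases of $\ZZ[i]^2$ into a graph, the Apollonian
kingdom, and showed that its components are the tangency graphs of the
Apollonian packings of Gaussian circles. We give a short proof that uses
only M\"obius transformations and the first facts about the modular group.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In his essay \emph{Fractions} \cite{Ford}, Ford rests a circle of diameter
$1/q^2$ on each reduced fraction $p/q$ of the real line. The fraction $1/0$
receives the horizontal line at height one, and the integers receive a row
of equal circles wedged between the two lines.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.5]
\fill[gray!15] (-1.8,-0.65) rectangle (1.8,0);
\fill[gray!15] (-1.8,1) rectangle (1.8,1.65);
\draw (-1.8,0)--(1.8,0);
\draw (-1.8,1)--(1.8,1);
\foreach \k in {-1,0,1} {\draw[fill=gray!15] (\k,0.5) circle (0.5);}
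\draw[dashed] (0,-0.65)--(0,1.65);
\draw[dashed] (1,-0.65)--(1,1.65);
\draw[dashed] (0.5,0) circle (0.5);
\draw[dashed] (0.5,1) circle (0.5);
\foreach \x/\y in {0/0,1/0,0/1,1/1,0.5/0.5} {\fill (\x,\y) circle (0.025);}
\node[below left] at (0,0) {$0$};
\node[below right] at (1,0) {$1$};
\node[above left] at (0,1) {$i$};
\node[above right] at (1,1) {$1+i$};
\node at (-1,-0.35) {$A$};
\node at (-1,1.35) {$B$};
\node at (-1,0.5) {$C_{-1}$};
\node at (-0.23,0.5) {$C_0$};
\node at (1.23,0.5) {$C_1$};
\end{tikzpicture}
\caption{The base quadruple $A,B,C_0,C_1$ and its neighbour $C_{-1}$. Each
dashed circle passes through the points of tangency of three members of the
base quadruple.}
\label{fig:strip}
\end{figure}

Two stories can be read from Figure \ref{fig:strip}. The first belongs to
Apollonius. The regions $A,B,C_0,C_1$ are disjoint and pairwise tangent, so
they form a \emph{Descartes quadruple}. Trading $C_1$ for $C_{-1}$ gives
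another, and trades of this kind, repeated in all possible ways, produce an
\emph{Apollonian circle packing}.

The second belongs to Conway \cite{Conway}. The points where $A$, $B$ and
$C_0$ meet are $1/0$, $0/1$ and $i/1$. Any two of the vectors $(1,0)$,
$(0,1)$, $(i,1)$ are a basis of $\ZZ[i]^2$, so in his language the three
form a \emph{superbasis}. The six points of tangency of the quadruple carry
four such superbases, fitting together like the faces of a tetrahedron.

Stange \cite{Sensual} calls such a tetrahedron an \emph{ultrabasis}. She
glues all ultrabases along their common faces to form a graph, the
\emph{Apollonian kingdom}, whose definition makes no mention of circles. Her
main theorem is that it nevertheless describes the \emph{Gaussian circles},
the images of the oriented real line under $\PGL_2(\ZZ[i])$, and the way
they gather into packings.

\begin{theorem}[Stange's Main Bijection, Introductory Version]
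\label{thm:intro}
The parts of the kingdom have the following meanings.
\begin{center}
\begin{tabular}{l|l|l}
Kingdom & Vectors & Gaussian circles \\
\hline\hline
vertex & lax lattice & oriented circle \\
edge & lax vector (its label) & pair within a Descartes quadruple \\
triangle & superbasis & triple within a Descartes quadruple \\
tetrahedron & ultrabasis & Descartes quadruple \\
component & & Apollonian circle packing
\end{tabular}
\end{center}
\end{theorem}

The hard direction is that every Descartes quadruple of Gaussian circles
comes from an ultrabasis. In \cite[Sections 4--6]{Sensual} this is reached
by computing curvatures and centres with Hermitian forms, placing circles in
Minkowski space, and then combining a matrix form of Descartes' theorem, a
parity argument and the spinor map onto an integral Lorentz group.

We need none of these tools, because it is enough to move one point of
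tangency to $\infty$. Two of the circles become parallel lines a whole
number $n$ apart. A third has diameter $n$, and Ford's computation shows
that this diameter is also the reciprocal of a whole number. So $n=1$, and
we are looking at Figure \ref{fig:strip}. An ultrabasis containing $\infty$,
for its part, consists of $\infty$, the corners of a unit square, and the
centre of the square. That is Figure \ref{fig:strip} again.

The theorem, its vocabulary, and the plan of moving one base quadruple
around by $\PGL_2(\ZZ[i])$ are Stange's. Sending a point of tangency to
$\infty$ is a classical device (see \cite{Sarnak}). What is offered here is
the shorter route. Other debts are recorded where they arise, and the
appendix describes related work.

\section{Palaces and the kingdom: the statement}

\subsection{Palaces}

For $F=\QQ,\QQ(i),\RR,\CC$, write $F_\infty=F\cup\{\infty\}$. Lines count as
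circles through $\infty$. We identify an oriented circle with its interior,
which is one of the two open regions it bounds in $\CC_\infty$, and we call
such a region a \emph{disc}. As in \cite{Sensual}, the interior of the real
line is
\[
A=\{\Im z<0\}.
\]
The groups $G=\PGL_2(\ZZ[i])$ and $\Gamma=\PSL_2(\ZZ)\subset G$ act by
M\"obius transformations. A disc is \emph{Gaussian} if it is $gA$ for some
$g\in G$, and a set of discs is \emph{Gaussian} if all its members are.

Two discs \emph{touch} if they are disjoint and their boundaries have
exactly one common point. A \emph{triple} or \emph{quadruple} will always
mean a set of three or four pairwise touching discs. A \emph{completion} of
a triple is a disc that extends it to a quadruple.

\begin{definition}
The \emph{Apollonian packing} generated by a triple is the smallest set of
discs that contains that triple and contains all completions of its own
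triples. The \emph{palace} of a packing is the graph on its discs in which
two are joined when their boundaries are tangent. Each edge is labelled by
its point of tangency.
\end{definition}

\subsection{The kingdom}

A \emph{lax vector} is a pair $(p,q)$ of coprime Gaussian integers, taken up
to units. We identify it with $p/q\in\QQ(i)_\infty$. Two lax vectors $p/q$
and $r/s$ form a \emph{basis} if $|ps-qr|=1$, and three form a
\emph{superbasis} if each two of them form a basis. The group $G$ preserves
these notions.

\begin{definition}
An \emph{ultrabasis}, or \emph{chamber}, is a tetrahedron (a complete graph
on four vertices) with six distinct lax vectors on its edges, such that each
face carries a superbasis. Chambers are taken up to isomorphism of labelled
graphs, and their faces are called \emph{walls}. The \emph{Apollonian
kingdom} is obtained from the disjoint union of all chambers by identifying
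walls that carry the same superbasis, in the one way that respects labels.
\end{definition}

Finally, an ordered basis $(u,v)$ of $\ZZ[i]^2$ spans an oriented lattice
$L=\ZZ u+\ZZ v$, and the pair $\{L,iL\}$ is called a \emph{lax lattice}.

\subsection{The Main Bijection}

Here is the precise form of Theorem \ref{thm:intro}.

\begin{theorem}[Main Bijection; {\cite[Theorems 1.1 and 2.7]{Sensual}}]
\label{thm:main}
The vertices of the kingdom are in bijection with the Gaussian discs, in
such a way that the following hold.
\begin{enumerate}
\item Two vertices are joined exactly when their discs lie in a common
Gaussian quadruple. They are then joined by a single edge, labelled by the
point of tangency.
\item The triangles of the kingdom are its walls, and they correspond
bijectively to the superbases and to the Gaussian triples. Its tetrahedra
are its chambers, and they correspond bijectively to the Gaussian
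quadruples.
\item Sending $gA$ to the lax lattice spanned by the columns of $g$ is a
bijection from Gaussian discs, and hence from vertices, to lax lattices.
\item The components of the kingdom are exactly the edge-labelled palaces of
the Gaussian Apollonian packings.
\end{enumerate}
\end{theorem}

We take for granted that M\"obius transformations preserve circles and act
simply transitively on ordered sets of three distinct points. We also use
that $\Gamma$ is transitive on $\QQ_\infty$, that it is generated by
$z\mapsto z+1$ and $z\mapsto-1/z$ \cite[Chapter VII, \S1]{Serre}, and that
\begin{equation}
\label{eqn:im}
\Im(\gamma z)=\frac{\Im z}{|cz+d|^2}
\quad\text{for }\gamma\in\Gamma\text{ with bottom row }(c,d).
\end{equation}
In particular $\Gamma$ preserves $A$. No result about packings is assumed.

\section{The view from infinity}

\subsection{Triples are strips}

The notation of Figure \ref{fig:strip} is as follows. Let $B=\{\Im z>1\}$.
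For real $t$, let $C_t$ be the bounded disc having the segment $[t,t+i]$ as
a diameter. Put
\[
T_0=\{A,B,C_0\},\qquad Q_t=\{A,B,C_t,C_{t+1}\}.
\]
The map $z\mapsto i-z$ takes $A$ to $B$, and $z\mapsto-1/z$ exchanges $B$
and $C_0$. Hence $Q_k$ is Gaussian for every integer $k$. The first lemma is
classical.

\begin{lemma}
\label{lemma:strip}
A triple has three distinct points of tangency, and is determined by them.
The quadruples containing $A$ and $B$ are the $Q_t$. In particular, those
containing $T_0$ are $Q_0$ and $Q_{-1}$.
\end{lemma}

\begin{proof}
Two discs that touch at $\infty$ are the half-planes on either side of a
strip. A disc touching both is inscribed in the strip, and meets its edges
at the ends of a diameter perpendicular to them. These two points determine
the disc and the strip. Since any point of tangency can be moved to
$\infty$, the first claim follows. The discs touching $A$ and $B$ are the
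$C_t$, and $C_s$ touches $C_t$ exactly when $|s-t|=1$.
\end{proof}

\subsection{Gaussian strips have width one}

For $n>0$, let $B_n=\{\Im z>n\}$. The next lemma is a special case of
results in \cite[Section 4]{Vis}; we prove it directly.

\begin{lemma}
\label{lemma:line}
If a Gaussian disc $D$ touches $A$, then $\gamma D=B_n$ for some
$\gamma\in\Gamma$ and some integer $n\ge1$.
\end{lemma}

\begin{proof}
Choose $g=\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)\in G$
with $gD=A$. For real $x,y$, not both zero, the point $x/y$ lies on
$\partial D$ exactly when
\[
\Im\big((px+qy)\overline{(rx+sy)}\big)=0.
\]
This quadratic form has integer coefficients and exactly one root in
$\RR_\infty$. The root is therefore double, and so rational. Moving $D$ by
$\Gamma$, we may suppose that the root is $\infty$, so that $D=B_n$ for some
real $n>0$.

Now $g(\infty)\in\RR_\infty\cap\QQ(i)_\infty=\QQ_\infty$. Multiplying $g$ on
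the left by an element of $\Gamma$, we may suppose that $g(\infty)=\infty$.
Then $g^{-1}$ is upper triangular with units on its diagonal, so $g^{-1}(0)$
is a Gaussian integer. It lies on $\partial D$, and hence $n\in\ZZ$.
\end{proof}

\begin{proposition}
\label{prop:width}
If $\{A,D,E\}$ is a Gaussian triple, then some element of $\Gamma$ takes $D$
to $B$ and $E$ to $C_0$. Consequently the Gaussian quadruples containing $A$
form the orbit $\Gamma Q_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:line} we may suppose that $D=B_n$ with $n$ a positive
integer, so that $E$ is a bounded disc of diameter $n$. By the same lemma,
$\gamma E=B_m$ for some $\gamma\in\Gamma$ and some positive integer $m$. By
\eqref{eqn:im},
\[
E=\{z: m|cz+d|^2<\Im z\}.
\]
Since $E$ is bounded, $c\neq0$, and this is the disc of diameter $1/(mc^2)$
resting on the point $-d/c$. Therefore
\[
nmc^2=1.
\]
So $n=1$ and $-d/c\in\ZZ$, and an integer translation finishes the proof of
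the first claim. The second follows by Lemma \ref{lemma:strip}, since
$Q_{-1}$ is an integer translate of $Q_0$.
\end{proof}

\subsection{Ultrabases are squares}

For a triple or quadruple $X$, let $[X]$ be the complete graph on $X$ with
each edge labelled by its point of tangency. Thus $[T_0]$ carries the
superbasis $\{\infty,0,i\}$.

\begin{proposition}
\label{prop:square}
The group $G$ is transitive on superbases. The chambers having the wall
$\{\infty,0,i\}$ are exactly $[Q_0]$ and $[Q_{-1}]$.
\end{proposition}

\begin{proof}
If the vectors $u,v,w$ represent a superbasis, then $w$ is a combination of
$u$ and $v$ with unit coefficients. Rescale $u$ and $v$ so that $w=iu+v$.
The matrix with columns $u,v$ takes $\infty,0,i$ to $u,v,w$.

For the second claim, note that the points forming a basis with $\infty$ are
the Gaussian integers, and that a finite reduced fraction $p/q$ forms a
basis with a Gaussian integer $k$ exactly when
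\begin{equation}
\label{eqn:dist}
|p/q-k|=1/|q|.
\end{equation}
Write the other three walls of the chamber as $\{\infty,y,z\}$, $\{0,x,z\}$
and $\{i,x,y\}$. Then $0,i,y,z$ are distinct Gaussian integers, each at
distance one from the next in cyclic order. They are thus the corners of a
unit square: $z=\pm1$ and $y=z+i$. By \eqref{eqn:dist}, $x$ is equidistant
from the four corners, so it is the centre $(z+i)/2$. Conversely the centre,
which equals $1/(z-i)$, does satisfy \eqref{eqn:dist} with each corner. So
there are exactly two such chambers, and they are $[Q_0]$ for $z=1$ and
$[Q_{-1}]$ for $z=-1$.
\end{proof}

\begin{theorem}[Main Bijection, First Part]
\label{thm:first}
The map $X\mapsto[X]$ is a bijection from Gaussian triples to superbases,
and from Gaussian quadruples to chambers. Every Gaussian triple lies in
exactly two quadruples, and both are Gaussian.
\end{theorem}

\begin{proof}
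By Proposition \ref{prop:width}, the Gaussian triples and quadruples are the
$G$-orbits of $T_0$ and $Q_0$. By Proposition \ref{prop:square}, the
superbases and chambers are the $G$-orbits of $[T_0]$ and $[Q_0]$. Since
$[gX]=g[X]$, both maps are well defined and onto. They are injective by
Lemma \ref{lemma:strip}, a quadruple being the union of its triples. The
quadruples containing $gT_0$ are $gQ_0$ and $gQ_{-1}$.
\end{proof}

\section{Galleries and the proof}

By Theorem \ref{thm:first}, the kingdom is made of one tetrahedron for each
Gaussian quadruple, with its corners named by the four discs. Two tetrahedra
are glued along a wall exactly when their quadruples share a triple, and the
gluing respects names. It remains to see what the gluing does.

\subsection{Walking around a vertex or an edge}

A \emph{gallery} is a finite sequence of Gaussian quadruples, each having
exactly three discs in common with the next. Since chambers are glued only
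along walls, two chambers lie in the same component exactly when a gallery
links them.

\begin{lemma}
\label{lemma:walk}
Let $S$ consist of one or two discs. Any two Gaussian quadruples containing
$S$ are linked by a gallery whose members all contain $S$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:width}, we may use $G$ to arrange that $S=\{A,B\}$
or $S=\{A\}$. In the first case the quadruples are of the form $Q_t$, and
$t\in\ZZ$ because $\{\infty,t,t+i\}$ is a superbasis. These are linked in a
row.

In the second case they are the $\gamma Q_0$ with $\gamma\in\Gamma$. As
$\Gamma$ permutes the galleries whose members contain $A$, those $\gamma$
for which such a gallery links $Q_0$ to $\gamma Q_0$ form a subgroup. It
contains $z\mapsto z+1$ and $z\mapsto-1/z$, which take $Q_0$ to $Q_1$ and
$Q_{-1}$. So it is all of $\Gamma$.
\end{proof}

The second case is the connectedness of Conway's topograph, which plays the
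same part in \cite[Section 3]{Sensual}.

\subsection{No accidental tangencies}

A palace has an edge for \emph{every} tangency, so we must check that discs
in distant chambers of a component never meet. We use the familiar nesting
argument for Schottky groups (see \cite{Indra}, and compare
\cite[Theorem 4.1]{GLMWY1}).

Let $T$ be a triple in a Gaussian quadruple $Q$, and draw the circle through
the three points of tangency of $T$. It bounds two discs, the \emph{sides}
of $T$. We need three facts.
\begin{enumerate}
\item[(a)] One side of $T$ contains the closure of the fourth disc of $Q$.
We call it the \emph{near} side as seen from $Q$, and the other the
\emph{far} side.
\item[(b)] The four far sides seen from $Q$ are pairwise disjoint.
\item[(c)] Seen from the other quadruple containing $T$, near and far are
exchanged.
\end{enumerate}
By $G$-invariance it is enough to look at Figure \ref{fig:strip}. For $Q_0$,
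the triples omitting $C_1$, $C_0$, $B$, $A$ have far sides
\[
\Re z<0,\qquad \Re z>1,\qquad |z-\tfrac12|<\tfrac12,\qquad
|z-\tfrac12-i|<\tfrac12
\]
respectively, which gives (a) and (b). The imaginary axis separates $C_1$
from $C_{-1}$, which gives (c).

\begin{lemma}
\label{lemma:nest}
If $D$ and $E$ belong to quadruples linked by a gallery, then either they
lie in a common Gaussian quadruple or their closures are disjoint.
\end{lemma}

\begin{proof}
Take a shortest gallery $P_0,\dots,P_n$ with $D\in P_0$ and $E\in P_n$, and
suppose $n\ge1$. Let $W_j=P_{j-1}\cap P_j$. Let $F_j$ be the far side of
$W_j$ seen from $P_{j-1}$, which by (c) is its near side seen from $P_j$.

We have $W_{j+1}\ne W_j$, since otherwise $P_{j+1}=P_{j-1}$. By (b) applied
to $P_j$, the open set $F_{j+1}$ misses the side of $W_j$ opposite to $F_j$,
so $F_{j+1}\subset F_j$. Minimality also gives $D\notin W_1$ and
$E\notin W_n$. By (a), the closure of $D$ misses $F_1$, while the closure of
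$E$ lies in $F_n\subset F_1$.
\end{proof}

\subsection{Proof of the Main Bijection, Second Part}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Send each vertex to the disc that names it. Every Gaussian disc $gA$ occurs,
as a corner of $[gQ_0]$. By Lemma \ref{lemma:walk}, the gluing identifies
all corners with the same name, and all edges with the same pair of names.
This proves that the map is a bijection, and proves (1).

Three or four mutually adjacent vertices form a Gaussian triple or
quadruple, so (2) follows from Theorem \ref{thm:first}.

Two matrices span the same lax lattice exactly when they differ by a unit
scalar and a right factor in $\SL_2(\ZZ)$. So lax lattices are the cosets
$g\Gamma$, and (3) says that the stabilizer of $A$ in $G$ is $\Gamma$. If
$gA=A$, then Proposition \ref{prop:width} gives $\gamma\in\Gamma$ such that
$\gamma g$ preserves each of $A,B,C_0$. Then $\gamma g$ fixes $\infty,0,i$,
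and so $g=\gamma^{-1}\in\Gamma$.

For (4), let $X$ be the set of discs in a component, and let $T$ be a triple
in $X$. By Theorem \ref{thm:first} and (1), $X$ contains both completions of
each of its triples. So it contains the packing generated by $T$.
Conversely, every disc of $X$ is reached by a gallery starting at a
quadruple containing $T$, and each step of a gallery adds a completion.
Hence $X$ is that packing. Every component contains a triple and every
Gaussian triple lies in a component, so the sets $X$ are exactly the
Gaussian packings. Finally, by Lemma \ref{lemma:nest} and (1), two discs of
$X$ have tangent boundaries exactly when they are joined in the kingdom, and
the label is then their point of tangency. So the component is the palace of
$X$.
\end{proof}

\section{Afterthoughts}

The bijection is forced by the labels, since each vertex is a corner of a
wall and a wall determines its three discs. It is therefore the same
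bijection as in \cite{Sensual}.

By Theorem \ref{thm:first}, the words ``within a Descartes quadruple'' can
be dropped from the third row of Theorem \ref{thm:intro}. They are needed in
the second: $A$ and $B_2$ touch, but the proof of Proposition
\ref{prop:width} shows that no Gaussian disc touches both. Also, the discs
$A+ni$ for $n\in\ZZ$ overlap one another, so by Lemma \ref{lemma:nest} they
lie in different components. The kingdom thus has infinitely many palaces,
and the label $\infty$ appears on infinitely many edges.

We made no use of Stange's linear Descartes relation for Hermitian forms
\cite[Theorem 1.3]{Sensual}, but it can be read from the same picture. Let
$H$ be the imaginary part of a Hermitian form on $\CC^2$. It is
$\RR$-bilinear and alternating, and $H(iu,iv)=H(u,v)$. Its value on an
oriented basis of a lax lattice therefore depends only on the corresponding
disc $D$; call it $H(D)$.

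\begin{proposition}[Stange]
If the Gaussian triple $T$ has completions $D$ and $D'$, then
$H(D)+H(D')=2\sum_{E\in T}H(E)$.
\end{proposition}

\begin{proof}
Write $T=gT_0$, let $u,v$ be the columns of $g$, and put $v_k=v+ku$. The
discs $gA$, $gB$ and $gC_k$ have bases $(u,v)$, $(-u,iu+v)$ and
$(-v_k,iv_k-u)$. With $a=H(u,v)$ and $f(w)=H(w,iw)$, their values are
\[
a,\qquad -f(u)-a,\qquad -f(v_k)-a.
\]
The claim becomes $f(v+u)+f(v-u)=2f(u)+2f(v)$, which is the parallelogram
law for the real quadratic form $f$.
\end{proof}

For curvatures, the translated quadratic form seen here goes back to
\cite{GLMWY0}; see also \cite{Sarnak}.

\section{Appendix: Farey octahedra and Schmidt arrangements}

The points $\infty,0,1,i,1+i,(1+i)/2$ are the vertices of an ideal
octahedron whose images under $G$ tile hyperbolic space. This Farey
tessellation is studied by Hockman \cite{Hockman} and by Tiwari and Verrill
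\cite{TV}, and octahedra also organize Northshield's Gaussian Ford spheres
\cite{Northshield}. A chamber is such an octahedron together with a choice
of four alternate faces. Proposition \ref{prop:square} is thus a
combinatorial form of the known fact that each Farey triangle bounds two
octahedra, although its proof does not need the tiling. The related complex
of Bestvina and Savin \cite{BS} is compared with the kingdom in the appendix
of \cite{Sensual}.

Gaussian circles appear in Schmidt's complex continued fractions
\cite{Schmidt} and, up to scale, in the super-packings of Graham, Lagarias,
Mallows, Wilks and Yan \cite{GLMWY2}. The latter authors sort the strongly
integral Descartes quadruples into orbits of the super-Apollonian group, and
Chaubey, Fuchs, Hines and Stange \cite{CFHS} relate that group to $G$.
Stange \cite{Vis,Bianchi} extends the arrangement to other imaginary
quadratic fields, and describes packings as components of a graph of
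\emph{immediate} tangencies. In our notation, immediate tangency is the case
$n=1$ of Lemma \ref{lemma:line}. The papers
\cite{CFHS,GLMWY2,Vis,Bianchi} work with curvature-centre coordinates and an
indefinite form in four variables, as \cite{Sensual} does. The closest
counterpart of Proposition \ref{prop:width} is
\cite[Proposition 6.3]{Sensual}, and the equation $nmc^2=1$ is what replaces
that machinery here.

\end{document}
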